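\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{The Zero-Rate Threshold Controls\\ the Capacity of List-Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resch, Yuan and Zhang computed the zero-rate threshold $p_*=p_*(q,\ell,L)$, below which $(p,\ell,L)_q$-list-recoverable codes of positive rate exist. Their upper and lower bounds on that rate can differ by a factor exponential in $L$, even when $p=0$. We show that the capacity is governed by the distance to the threshold: for all $q,\ell,L$ and all $p<p_*$,
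\[
 \frac{(p_*-p)^2}{2L\ln q}\;\le\; C_{(p,\ell,L)_q}\;\le\; 9L^3\,(p_*-p)^{\Omega(1/\log\log L)} .
\]
This follows from a bound of Fredman--Koml\'os type for zero-error list-recovery with arbitrary input and output list sizes. The classical bound covers only $L=\ell+1$.

As a consequence, for every $\ell$ the zero-error capacity drops from inverse polynomial in $q$ to $\exp(-q^{\Omega(1)})$ as $L$ falls below the time a coupon collector needs to see $\ell+1$ of $q$ coupons. For Elias's $q/(q-1)$ channel with list size $\alpha q\ln q$, the capacity is $\exp(-q^{1-\alpha+o(1)})$ for every $0<\alpha<1$. The previous upper bound, due to Bhandari and Radhakrishnan, was $\exp(-\Omega(q^{1-5\alpha}))$ and required $\alpha<1/5$.

The proof samples $L$ codewords from a binary tree of random subcodes. Coordinates that collect symbols too fast are frozen on subtrees, and an entropy argument limits the effect of this on the other coordinates.
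\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A code $\cC\subset[q]^n$ is $(p,\ell,L)_q$-list-recoverable if, however one chooses a list of $\ell$ symbols for each coordinate, fewer than $L$ codewords fall in the lists on all but at most $pn$ coordinates. The central combinatorial question about such codes is their largest asymptotic rate, the capacity $C_{(p,\ell,L)_q}$.

Resch, Yuan and Zhang~\cite{RYZ} determined when the capacity is positive: this happens below an explicit threshold $p_*(q,\ell,L)$ and fails above it. They also gave a random coding lower bound and an Elias--Bassalygo upper bound, and they pointed out that for $\ell\ge2$ the two are far apart already at $p=0$. The gap is in fact exponential. At $p=0$ their bounds read
\begin{equation}\label{eq:old}
 \frac{1}{L-1}\log_q\frac1{1-g}\;\le\; C_{(0,\ell,L)_q}\;\le\;\log_q\frac q\ell ,
\end{equation}
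where $g$ is the probability that $L$ uniform samples from $[q]$ take more than $\ell$ values. For $\ell=0.99q$ and $L=4q$, the left side is $e^{-\Theta(q)}$ and the right side is $\Theta(1/\log q)$.

For $L=\ell+1$, which is the perfect hashing problem, Fredman and Koml\'os~\cite{FK} showed that the left side of \eqref{eq:old} is correct up to a polynomial factor. Their argument does not extend to larger $L$, and progress there has concentrated on the case $\ell=q-1$~\cite{CRRS,BR}. Even in that case it was not known for which $L$ the capacity is superpolynomially small.

\paragraph{From the threshold to the capacity}
We prove that, for all parameters, the capacity is tiny whenever the random coding bound is. More precisely, we show the following.
\begin{itemize}
\item Every $(0,\ell,L)_q$-list-recoverable code has asymptotic rate at most $\mathrm{poly}(L)\cdot g^{\Omega(1/\log\log L)}$. When $g$ is exponentially small in $L$, the exponent is a constant (Theorem~\ref{thm:size}).
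\item For every $p<p_*$, the capacity lies between two powers of $p_*-p$, up to polynomial factors (Theorem~\ref{thm:cap}).
\item For every $\ell$, zero-error list-recovery has a sharp threshold in $L$ at the coupon collector time (Corollary~\ref{cor:coupon}). In the example above, the capacity is $e^{-\Theta(q)}$ (Corollary~\ref{cor:linear}). For $\ell=q-1$ and $L=\alpha q\ln q$ with $\alpha<1$, it is $\exp(-q^{1-\alpha+o(1)})$ (Corollary~\ref{cor:elias}).
\end{itemize}
These results concern the dependence of the capacity on $q,\ell,L$. They do not determine it exactly, and they do not improve numerical bounds for small parameters.

\subsection{Our techniques}

Given a large code, we must find $L$ distinct codewords that show at most $\ell$ symbols in \emph{every} coordinate. Independent random codewords overflow in only a tiny fraction of the coordinates, but that is still linearly many.

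\paragraph{Freezing and its side effects}
A natural remedy is to draw the codewords one at a time. When a coordinate is about to overflow, we \emph{freeze} it by passing to a subcode on which it is constant. Few coordinates need this, so the subcode should remain large. However, passing to a subcode changes the distribution of the other coordinates, and it may push them towards symbols that they have not yet seen. Those coordinates must then be frozen too, and the process can cascade until only one codeword is left.

\paragraph{A stable subcode}
We first pass to a subcode in which freezing $k$ coordinates disturbs at most about $k/\rho$ others, where $\rho$ is comparable to the rate. The factor $1/\rho$ is huge, so this alone does not stop the cascade.

\paragraph{A tree of subcodes}
Next we limit the \emph{depth} of the cascade. We place the $L$ codewords at the leaves of a binary forest, and we freeze coordinates only within subtrees. If freezing at a node disturbs a coordinate, that coordinate is frozen separately in the two children. It then receives just two symbols in the whole subtree. Each of them has, on average, nearly the original distribution, and their dependence costs only a square root in the overflow probability. Each generation of the cascade therefore takes place one level further down, and there are $O(\log L)$ generations.

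\paragraph{Slowing down dangerous coordinates}
A coordinate frozen at height $h$ ultimately causes about $\rho^{-(h-1)}$ others to be frozen. So we may freeze only about a $\rho^h$ fraction of the coordinates at height $h$. We arrange this by freezing a coordinate at greater heights as it approaches overflow. At height $h$ it collects symbols $2^h$ times more slowly, so a further advance of size $x$ has probability $e^{-\Omega(hx)}$. The total margin that we need is of order $\ln(1/\rho)\sum_h 1/h$. This harmonic sum is the source of the factor $\log\log L$.

\subsection{Discussion on related work}

\paragraph{The $q/(q-1)$ channel}
The case $p=0$, $\ell=q-1$ is Elias's problem~\cite{Elias} of zero-error list-decoding over a channel that may output any symbol except its input. Chakraborty, Radhakrishnan, Raghunathan and Sasatte~\cite{CRRS} proved that the capacity is exponentially small for list sizes up to about $1.58q$. They conjectured that similar decay persists up to order $q\ln q$. Bhandari and Radhakrishnan~\cite{BR} confirmed this with the bound $\exp(-\Omega(q^{1-5\alpha}))$ for list size $\alpha q\ln q$, $\alpha<1/5$.

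These two papers are the closest to ours. We take from them the plan of running a coupon collector in each coordinate and passing to subcodes to neutralize the coordinates that run ahead. The use of many subcodes to keep the symbol distributions unbiased on average is due to~\cite{BR}. Our stability lemma is a variant of the entropy increment, or pinning, argument~\cite{Mon,RT}. The new ingredients are the tree that terminates the cascade and the graded slowdown.

\paragraph{Hash codes}
For $L=\ell+1$, the bounds of~\cite{FK} and their refinements, such as~\cite{KM,GR}, are stronger than ours. There has been recent progress in this case on both upper bounds~\cite{GDLD} and lower bounds~\cite{LS}. The Fredman--Koml\'os argument fixes $L-2$ codewords and then finds two more. It needs $L-2<\ell$, so that the fixed codewords cannot overflow by themselves.

\paragraph{Other regimes}
For fixed $\ell,L$ and $q\to\infty$, the capacity was determined in~\cite{BCPZ}. For fixed $q,\ell$ and $L\to\infty$, the main question is the speed of convergence to the limiting capacity; see~\cite{ZS}. In both regimes $p_*$ is bounded away from $0$. We treat the complementary regime, in which it is small.

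\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:potential} studies a single coordinate, and Section~\ref{sec:stable} constructs the stable subcode. Section~\ref{sec:tree} proves the main bound, and Section~\ref{sec:conseq} derives its consequences. Open problems appear in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. Throughout, $q,\ell,L$ are integers with $1\le\ell<\min\{q,L\}$. Entropy $H$ and relative entropy $D$ are in nats, and $\tv$ is total variation distance. For a nonempty $\cC\subset[q]^n$, we let $P_i^{\cC}$ be the distribution of the $i$-th symbol of a uniformly random word of $\cC$.

\subsection{Basic definitions and known results}

\begin{definition}[List-recoverability and capacity]
A code $\cC\subset[q]^n$ is \emph{$(p,\ell,L)_q$-list-recoverable} if, for all $\cY_1,\dots,\cY_n\subset[q]$ of size $\ell$, fewer than $L$ words $\vx\in\cC$ satisfy $|\{i:x_i\notin\cY_i\}|\le pn$. The \emph{capacity} $C_{(p,\ell,L)_q}$ is the limit superior, as $n\to\infty$, of the largest rate $\frac1n\log_q|\cC|$ of such a code.
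\end{definition}

The capacity is non-increasing in $p$ and non-decreasing in $L$. A code is $(0,\ell,L)_q$-list-recoverable exactly when any $L$ distinct codewords show more than $\ell$ symbols in some coordinate.

\begin{definition}[Overflow probability and zero-rate threshold]
Let $X_1,\dots,X_L$ be independent and uniform on $[q]$, and let $N=|\{X_1,\dots,X_L\}|$. Define
\[
 g=\Pr[N>\ell],\qquad \Lambda=\ln\frac1g,\qquad
 W=\min_{\cY\subset[q],\,|\cY|=\ell}\frac{|\{t:X_t\notin\cY\}|}{L},\qquad p_*=\E W .
\]
\end{definition}

We have $W=0$ if $N\le\ell$, and $1/L\le W\le1$ otherwise. Hence
\begin{equation}\label{eq:gp}
 g/L\le p_*\le g .
\end{equation}

\begin{theorem}[Resch, Yuan and Zhang~\cite{RYZ}]\label{thm:ryz}
If $p>p_*$, then the size of a $(p,\ell,L)_q$-list-recoverable code is bounded independently of its length. If $0\le p<p_*$, then
\[
 C_{(p,\ell,L)_q}\ge\frac1{(L-1)\ln q}\,\sup_{\sigma\ge0}\left\{-\sigma p-\ln\E e^{-\sigma W}\right\}.
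\]
\end{theorem}

Taking $p=0$ and $\sigma\to\infty$ gives the lower bound in \eqref{eq:old}, and so
\begin{equation}\label{eq:lower}
 C_{(0,\ell,L)_q}\ge \frac{e^{-\Lambda}}{L\ln q}.
\end{equation}
We also need the following facts about balls in bins. The first is due to Vatutin and Mikhailov~\cite{VM}.

\begin{lemma}\label{lem:occ}
Let $Y=\min\{q,L\}-N$. Then $q-N$ and $Y$ are each distributed as a sum of independent Bernoulli variables. Moreover,
\[
 \Lambda\le-\ln\Pr[Y=0]\le\min\{8\,\E Y,\;2L\}.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:occ}.
\end{proof}

\section{Main results}
\label{sec:results}

We have not tried to optimize the numerical constants.

\subsection{Capacity bounds}

\begin{theorem}[Size bound for zero-error list-recovery]\label{thm:size}
Let
\[
 \gamma=\frac{\Lambda}{5400\ln\ln(448L/\Lambda)},\qquad R=80L^4(\ln q)\,e^{-\gamma}.
\]
For every $n$, every $(0,\ell,L)_q$-list-recoverable code $\cC\subset[q]^n$ satisfies $|\cC|\le 2L^2q^{Rn}$. In particular, $C_{(0,\ell,L)_q}\le R$.
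\end{theorem}

\begin{proof}
See Section~\ref{sec:tree}. Note that $448L/\Lambda\ge224$ by Lemma~\ref{lem:occ}, so $\gamma$ is well defined.
\end{proof}

\begin{theorem}[Capacity and the zero-rate threshold]\label{thm:cap}
Let $c_L=1/(10800\ln\ln(448L))$. For every $0\le p<p_*$,
\[
 \frac{(p_*-p)^2}{2L\ln q}\le C_{(p,\ell,L)_q}\le 9L^3\,(p_*-p)^{c_L}.
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:conseq}.
\end{proof}

\subsection{The threshold in the list size}

The next three corollaries are also proved in Section~\ref{sec:conseq}. Asymptotic notation in them refers to $q\to\infty$. Let
\[
 T_{q,\ell}=\sum_{j=0}^{\ell}\frac q{q-j}
\]
be the expected number of uniform samples from $[q]$ needed to see $\ell+1$ symbols.

\begin{corollary}[Coupon collector threshold]\label{cor:coupon}
Fix $\varepsilon\in(0,1)$. Uniformly over $1\le\ell<q$,
\begin{align*}
 C_{(0,\ell,L)_q}&\le\exp\!\big(-\Omega_\varepsilon(q^\varepsilon/\ln\ln q)\big) &&\text{if }\ell<L\le(1-\varepsilon)T_{q,\ell},\\
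 C_{(0,\ell,L)_q}&\ge\Omega_\varepsilon\big(1/(q\ln^2q)\big) &&\text{if }L\ge(1+\varepsilon)T_{q,\ell}.
\end{align*}
\end{corollary}

\begin{corollary}[Lists of linear size]\label{cor:linear}
Fix $0<a<1$ and $a<b<\ln\frac1{1-a}$. If $\ell=\lfloor aq\rfloor$ and $L=\lfloor bq\rfloor$, then $C_{(0,\ell,L)_q}=e^{-\Theta(q)}$.
\end{corollary}

\begin{corollary}[The $q/(q-1)$ channel]\label{cor:elias}
Fix $0<\alpha<1$. If $L=\lfloor\alpha q\ln q\rfloor$, then
\[
 \exp\!\big(-O(q^{1-\alpha})\big)\le C_{(0,q-1,L)_q}\le\exp\!\big(-\Omega(q^{1-\alpha}/\ln\ln q)\big).
\]
Moreover, for each fixed $K\ge2$, the least $L$ with $C_{(0,q-1,L)_q}\ge q^{-K}$ is
\[
 q\ln q-(1+o(1))\,q\ln\ln q .
\]
\end{corollary}

\section{A potential for one coordinate}
\label{sec:potential}

We measure the danger that a coordinate overflows by a potential. It depends on a distribution $P$ on $[q]$ and on parameters $s\in(0,\ln2]$ and $\delta>0$. Put $z=e^{-s}\in[\frac12,1)$ and $\kappa=\delta-1-\ln\delta\ge0$. For a real time $t\in[0,L]$, a symbol $a\in[q]$ and a set $S\subset[q]$ of symbols already seen, define
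\begin{align*}
 v_t(a)&=1-(1-z)\,e^{-\delta(L-t)P(a)}\in[z,1],\\
 w_t(S)&=\kappa(L-t)+\sum_{a\notin S}\ln v_t(a)+(q-\ell-1)s .
\end{align*}
Three properties are immediate.
\begin{enumerate}
\item[(W1)] For fixed $S$, the value $w_t(S)$ is non-increasing in $t$.
\item[(W2)] Adding a new symbol $a$ to $S$ increases $w_t(S)$ by $\ln(1/v_t(a))\le s$.
\item[(W3)] $w_L(S)=(|S|-\ell-1)s$. Thus $w_L(S)<0$ if and only if $|S|\le\ell$.
\end{enumerate}
We first show that the potential can be made to start very low.

\begin{lemma}[Initial value]\label{lem:init}
If $\Lambda\ge448\ln L$, then there are $s\in(0,\ln2]$ and $\delta>0$ such that $w_0(\emptyset)\le-\Lambda/112$ for every $P$.
\end{lemma}

\begin{proof}
\textbf{The first step} is to choose $s$. Let $Y$ be as in Lemma~\ref{lem:occ}, let $\mu=\E Y$, and let $m=\min\{q,L\}-\ell-1\ge0$. Then $g=\Pr[Y\le m]$. The function
\[
 \chi(s)=-\ln\E e^{s(N-\ell-1)}=-\ln\E e^{-sY}-sm
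\]
is concave, and $\chi(0)=0$. We claim that some $s\in(0,\ln 2]$ satisfies
\begin{equation}\label{eq:chi}
 \chi(s)\ge(\Lambda-\ln L)/56 .
\end{equation}

Suppose first that $m\le\mu/2$. As $Y$ is a sum of independent Bernoulli variables, $\E 2^{-Y}\le e^{-\mu/2}$. Hence $\chi(\ln2)\ge(1-\ln2)\mu/2\ge\mu/7\ge\Lambda/56$.

Now suppose that $m>\mu/2$. The variable $Y$ has a log-concave distribution with support $\{0,\dots,\min\{q,L\}-1\}$. A mode of $Y$ has probability at least $1/L>g$, so it exceeds $m$. Therefore $s_*=\ln(\Pr[Y=m+1]/\Pr[Y=m])$ is positive. By log-concavity, $\Pr[Y=j]e^{-s_*j}$ is largest at $j=m$, so
\[
 \chi(s_*)\ge-\ln(L\Pr[Y=m])\ge\Lambda-\ln L>0 .
\]
On the other hand, $\chi(s_*)\le-\ln\Pr[Y=0]-s_*m\le8\mu-s_*\mu/2$. It follows that $s_*\le16$. By concavity, $s=s_*/24\le\ln2$ satisfies \eqref{eq:chi}.

\textbf{The second step} is to choose $\delta$. Write $F(x)=(e^x-1+z)^q=\sum_jf_jx^j$. Then
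\[
 f_j=\frac{q^j}{j!}\,\E z^{U_j},
\]
where $U_j$ is the number of symbols missed by the first $j$ of a sequence of uniform samples. Since $U_j-1\le U_{j+1}\le U_j$ and $z\ge\frac12$, we have
\[
 \frac q{j+1}\le \frac{f_{j+1}}{f_j}\le\frac{2q}{j+1}.
\]
The sequence $(f_j)$ is log-concave, being a convolution power of the log-concave sequence $(z,\frac1{1!},\frac1{2!},\dots)$. Take $x=f_L/f_{L+1}\le(L+1)/q$. The terms $f_jx^j$ are then largest at $j=L$, and from $j=4L+3$ onwards each is at least twice the next. Thus $F(x)\le(4L+5)f_Lx^L$.

Set $\delta=qx/L$. The map $y\mapsto\ln(1-(1-z)e^{-y})$ is concave on $[0,\infty)$, so $w_0(\emptyset)$ is largest when $P$ is uniform. Using $(L/e)^L\le L!$, we obtain
\begin{align*}
 e^{w_0(\emptyset)}&\le e^{\kappa L}e^{-qx}F(x)\,e^{(q-\ell-1)s}
 =\Big(\frac L{eq}\Big)^Lx^{-L}F(x)\,e^{(q-\ell-1)s}\\
 &\le(4L+5)\,\E\big[z^{q-N}\big]\,e^{(q-\ell-1)s}=(4L+5)\,e^{-\chi(s)}.
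\end{align*}
As $L\ge2$, inequality \eqref{eq:chi} now gives $w_0(\emptyset)\le-\Lambda/56+4\ln L\le-\Lambda/112$.
\end{proof}

The next lemma quantifies the benefit of slowing a coordinate down. Over $2^h$ time steps, the decay of the potential pays for an exponential moment of order proportional to $h$ of the increase caused by one sample. Put
\[
 \beta_0=\tfrac12,\qquad \beta_h=\max\{1,h/4\}\quad(h\ge1).
\]

\begin{lemma}[Drift]\label{lem:drift}
Let $h,t\ge0$ be integers, let $t'=t+2^h$, and suppose that $L-t'\ge2^h$. Fix $S\subset[q]$ and put $d=w_t(S)-w_{t'}(S)$. Let $r(a)=1/v_{t'}(a)$ for $a\notin S$, and $r(a)=1$ for $a\in S$. Then
\[
 \Big(\frac{L-t'}{L-t}\Big)^2e^{-d/2}\;\E_{a\sim P}\big[r(a)^{\beta_h}\big]\le1 .
\]
\end{lemma}

\begin{proof}
Write $b=L-t'$ and $\zeta=\E_{a\sim P}[r(a)]-1\ge0$. Let $k=1$ if $h=0$, and $k=\lceil2(2^{\beta_h}-1)\rceil$ otherwise. Thus $k=2$ for $1\le h\le4$, and $k\le2^{h/4+1}$ for $h\ge5$. In all cases $k\le2^h$ and $k^2\le2^{h+1}$. We claim that
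\begin{equation}\label{eq:moment}
 \E_{a\sim P}\big[r(a)^{\beta_h}\big]\le(1+\zeta)^{k/2}.
\end{equation}
For $h=0$ this is Jensen's inequality. For $h\ge1$, convexity gives $r^{\beta_h}\le1+(2^{\beta_h}-1)(r-1)$ for $r\in[1,2]$. So the left side is at most $1+k\zeta/2$, and \eqref{eq:moment} follows from Bernoulli's inequality.

We next bound $d$ from below. Let $u\in[t'-k,t']$, let $a\notin S$, and put $y=\delta P(a)$. As $z\ge\frac12$,
\[
 r(a)-\frac1{v_u(a)}=\frac{v_u(a)-v_{t'}(a)}{v_u(a)v_{t'}(a)}
 \le2\big(e^{-yb}-e^{-y(b+k)}\big)\le2kye^{-yb}\le\frac kb .
\]
Hence $\zeta_u=\sum_{a\notin S}P(a)(1/v_u(a)-1)$ satisfies $\zeta_u\ge\max\{0,\zeta-k/b\}$. Differentiating, and applying $\ln x\le x-1$ to $x=\delta(1+\zeta_u)$, we get
\[
 -\frac{\partial}{\partial u}w_u(S)=\kappa+\delta\zeta_u\ge\ln(1+\zeta_u)\ge\ln(1+\zeta)-\frac kb .
\]
Integrating over $[t'-k,t']$ and using (W1) gives $d\ge k\ln(1+\zeta)-k^2/b$. Together with \eqref{eq:moment}, this yields
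\[
 e^{-d/2}\,\E_{a\sim P}\big[r(a)^{\beta_h}\big]\le e^{k^2/(2b)}\le e^{2^h/b}\le(1+2^h/b)^2 .
\]
The last step uses $2^h/b\le1$. Since $1+2^h/b=(L-t)/(L-t')$, the lemma follows.
\end{proof}

\section{A stable subcode}
\label{sec:stable}

Call a random nonempty subset $\cC'$ of a code $\cC_0$ \emph{unbiased} if drawing $\cC'$, and then a uniform word of $\cC'$, produces a uniform word of $\cC_0$.

\begin{lemma}[Stability]\label{lem:stable}
Let $\cC\subset[q]^n$ be nonempty and let $\rho>0$. There is a nonempty $\cC_0\subset\cC$ with $|\cC_0|\ge q^{-\rho n}|\cC|$ such that, for every unbiased random subset $\cC'$ of $\cC_0$ and every $\eta>0$,
\[
 \E\,\big|\{i:\tv(P_i^{\cC'},P_i^{\cC_0})>\eta\}\big|\le\frac1{2\eta^2\rho}\,\E\ln\frac{|\cC_0|}{|\cC'|}.
\]
\end{lemma}

\begin{proof}
Choose a nonempty $\cC_0\subset\cC$ maximizing $\ln|\cC_0|-\rho\sum_iH(P_i^{\cC_0})$. Comparison with $\cC$ gives $\ln|\cC_0|\ge\ln|\cC|-\rho n\ln q$. Comparison with $\cC'$ gives
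\[
 \sum_i\big(H(P_i^{\cC_0})-H(P_i^{\cC'})\big)\le\frac1\rho\ln\frac{|\cC_0|}{|\cC'|}.
\]
Since $\E P_i^{\cC'}=P_i^{\cC_0}$, the $i$-th term on the left has expectation $\E D(P_i^{\cC'}\|P_i^{\cC_0})$. By Pinsker's inequality, this is at least $2\eta^2\Pr[\tv(P_i^{\cC'},P_i^{\cC_0})>\eta]$.
\end{proof}

\section{Sampling from a tree of subcodes: proof of Theorem~\ref{thm:size}}
\label{sec:tree}

Let $\cC\subset[q]^n$ be nonempty and $(0,\ell,L)_q$-list-recoverable. We may assume that $R<1$, as the theorem is trivial otherwise. Then
\begin{equation}\label{eq:large}
 \gamma>4\ln L+4\qquad\text{and}\qquad\Lambda\ge5400\gamma .
\end{equation}
In particular Lemma~\ref{lem:init} applies. We fix the parameters $s$ and $\delta$ that it provides.

\subsection{The sampling procedure}

\paragraph{The subcode}
Put
\[
 \rho=66L^4(\ln q)\,e^{-\gamma},\qquad \eta=\frac1{8L^2}.
\]
Let $\cC_0$ be given by Lemma~\ref{lem:stable}, and write $P_i=P_i^{\cC_0}$. For a nonempty $\cC'\subset\cC_0$, define its set of \emph{disturbed} coordinates by
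\[
 A(\cC')=\{i\in[n]:\tv(P_i^{\cC'},P_i)>\eta\}.
\]

\paragraph{The thresholds}
Let $\Gamma=\Lambda/112$ and $J=\lceil\log_2(2L/\Gamma)\rceil$. Since $\Lambda\le2L$, we have $J\ge7$. Also $2^J\le448L/\Lambda\le L$ by \eqref{eq:large}. For $1\le h\le J+2$, define
\[
 \theta_h=\max\Big\{\frac12,\frac{h-2}8\Big\},\qquad \tau_0=-\Gamma,\qquad\tau_h=\tau_{h-1}+\frac\gamma{\theta_h}.
\]
We have $\theta_h\le J/8\le\frac18\log_2L$, so \eqref{eq:large} gives
\begin{equation}\label{eq:spacing}
 \tau_h-\tau_{h-1}\ge2s .
\end{equation}
Further, $1/\theta_h\le12/h$, and $1+\ln\log_2x\le2\ln\ln x$ for $x\ge224$. Hence
\begin{equation}\label{eq:top}
 \tau_J\le-\Gamma+12\gamma(1+\ln J)\le-\Gamma+24\gamma\ln\ln\frac{448L}\Lambda=-\Gamma+\frac\Lambda{225}\le-\frac\Gamma2 .
\end{equation}

\paragraph{The forest}
For $0\le h\le J$, a \emph{block of height $h$} is an interval $B=\{t+1,\dots,t'\}\subset[L]$ of length $2^h$ such that $2^h$ divides $L-t'$. We say that $B$ starts at time $t$ and ends at time $t'$. A block of positive height has two \emph{children}, namely its two halves. The maximal blocks are called \emph{roots}. They partition $[L]$. From left to right, they consist of some blocks of strictly increasing heights below $J$, followed by $\lfloor L/2^J\rfloor\le\Gamma/2$ blocks of height $J$.

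\paragraph{The procedure}
We generate codewords $\vx_1,\dots,\vx_L$ in this order. Let $S_{i,t}=\{x_{1,i},\dots,x_{t,i}\}$. Let $w_{i,t}$ be the potential $w_t(S_{i,t})$ of Section~\ref{sec:potential}, computed with $P=P_i$. By Lemma~\ref{lem:init}, $w_{i,0}\le\tau_0$.

Each block $B$ receives a subcode $\cC_B^-$ and produces a subcode $\cC_B\subset\cC_B^-$. A root receives $\cC_0$. Any other block receives the subcode produced by its parent. We visit the roots from left to right. A visit to a block $B$ of height $h$ that starts at time $t$ consists of three steps.
\begin{enumerate}
\item Define the set of coordinates \emph{frozen} in $B$ by
\[
 D_B=\begin{cases}\{i:w_{i,t}\ge\tau_h\}\cup A(\cC_B^-),&h\ge1,\\ [n],&h=0.\end{cases}
\]
\item Using fresh randomness, draw $\vy_B$ uniformly from $\cC_B^-$. Let $\cC_B$ consist of the words of $\cC_B^-$ that agree with $\vy_B$ on $D_B$.
\item If $h=0$, set $\vx_{t+1}=\vy_B$. Otherwise visit the left child of $B$, and then the right child.
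\end{enumerate}

Let $\cF_B$ denote the history of the process up to the beginning of the visit to $B$. It determines $\cC_B^-$ and $D_B$. Given $\cF_B$, the set $\cC_B$ is a class of a fixed partition of $\cC_B^-$, chosen with probability proportional to its size. So it is an unbiased subset of $\cC_B^-$, and in particular
\begin{equation}\label{eq:mart}
 \E\big[P_i^{\cC_B}\,\big|\,\cF_B\big]=P_i^{\cC_B^-}.
\end{equation}
By induction, every $\cC_B^-$ and every $\cC_B$ is an unbiased subset of $\cC_0$.

If $i\in D_B$, then all words generated during the visit to $B$ have the same $i$-th symbol. Given $\cF_B$, that symbol has distribution $P_i^{\cC_B^-}$.

We call $i$ \emph{free} in $B$ if it is not frozen in any proper ancestor of $B$. We call $i$ \emph{fair} in $B$ if it is free in $B$ and $i\notin A(\cC_B^-)$. Both events are determined by $\cF_B$. Every coordinate is fair in every root.

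\subsection{No coordinate overflows}

\begin{lemma}\label{lem:det}
The following hold for every outcome of the procedure and every $i\in[n]$.
\begin{enumerate}
\item[(a)] If $i$ is free in a block of height $h<J$ that starts at time $t$, then $w_{i,t}\le\tau_{h+1}+s$.
\item[(b)] $|S_{i,L}|\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $h$ that a block $B$ of height $h$, starting at $t$ and ending at $t'$, satisfies
\begin{equation}\label{eq:det}
 w_{i,t'}\le\max\{w_{i,t}+s,\ \tau_h+2s\}.
\end{equation}
If $i\in D_B$, then at most one symbol is added during $B$, and \eqref{eq:det} follows from (W1) and (W2). Otherwise $h\ge1$ and $w_{i,t}<\tau_h$. By induction and \eqref{eq:spacing}, the potential is at most $\tau_h+s$ after the left child, and at most $\tau_h+2s$ after the right child. This proves \eqref{eq:det}. It also proves (a) for blocks that are not roots.

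Suppose that a root of height $h<J$ starts with potential at most $\tau_h$. By \eqref{eq:det} and \eqref{eq:spacing}, it ends with potential at most $\tau_{h+1}$. The heights of these roots increase strictly, and $w_{i,0}\le\tau_0$. So every root of height $h<J$ does start with potential at most $\tau_h$, which completes (a). Likewise, the first root of height $J$ starts with potential at most $\tau_J$.

There are at most $\Gamma/2$ roots of height $J$. By \eqref{eq:det} and \eqref{eq:top},
\[
 w_{i,L}\le\tau_J+2s+\frac{\Gamma}{2}\,s\le-\frac\Gamma2+\Big(2+\frac\Gamma2\Big)\ln2<0,
\]
since $\Gamma\ge10$ by \eqref{eq:large}. Now (b) follows from (W3).
\end{proof}

As $\cC$ is list-recoverable, Lemma~\ref{lem:det}(b) shows that \emph{the words $\vx_1,\dots,\vx_L$ are never all distinct}. We will show that this forces $\cC_0$ to be small.

\subsection{Few coordinates reach a high threshold}

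Let $\psi\colon\mathbb R\to\mathbb R$ be the continuous piecewise linear function with $\psi(\tau_0)=0$ and slope $\theta_h$ on $[\tau_{h-1},\tau_h]$ for $1\le h\le J+2$. We give it slope $\frac12$ to the left of $\tau_0$ and slope $\theta_{J+2}$ to the right of $\tau_{J+2}$. Its slopes are non-decreasing and at least $\frac12$, and $\psi(\tau_h)=h\gamma$.

Fix a coordinate $i$, and define
\[
 \Phi_t=(L-t)^2\,e^{\psi(w_{i,t})},\qquad \xi=2L\eta=\frac1{4L}.
\]
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:super}
Let $B$ be a block of height $h$ that starts at time $t$ and ends at time $t'<L$. On the event that $i$ is fair in $B$,
\[
 \E[\Phi_{t'}\mid\cF_B]\le(1+\xi)^{2^{h+1}-1}\,\Phi_t .
\]
\end{lemma}

\begin{proof}
We use induction on $h$, and condition on $\cF_B$ throughout. The number $L-t'$ is a positive multiple of $2^h$, so Lemma~\ref{lem:drift} applies with $P=P_i$ and $S=S_{i,t}$. With $d$ and $r$ as in that lemma, define for a distribution $Q$ on $[q]$
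\[
 G(Q)=\omega\cdot\E_{a\sim Q}\big[r(a)^{\beta_h}\big],\qquad\text{where }\ \omega=\Big(\frac{L-t'}{L-t}\Big)^2e^{-d/2}\le1 .
\]
The function $G$ is linear in $Q$, and $G(P_i)\le1$ by Lemma~\ref{lem:drift}. Since $1\le r(a)^{\beta_h}\le2^{\beta_h}\le2^J\le L$,
\begin{equation}\label{eq:lip}
 |G(Q)-G(P_i)|\le L\eta=\xi/2\qquad\text{whenever }\tv(Q,P_i)\le\eta .
\end{equation}

We will use the following observation. Suppose that $w_{i,t'}\le w_{i,t}-d+x$ for some $x\ge0$, and that either $h=J$ or $w_{i,t}+x\le\tau_{h+2}$. The bounds on the slopes of $\psi$ then give
\[
 \psi(w_{i,t'})\le\psi(w_{i,t}-d)+\theta_{h+2}\,x\le\psi(w_{i,t})-d/2+\theta_{h+2}\,x,
\]
that is,
\begin{equation}\label{eq:step}
 \Phi_{t'}\le\omega\, e^{\theta_{h+2}x}\,\Phi_t .
\end{equation}
Note that $\theta_2=\beta_0$, and that $2\theta_{h+2}=\beta_h$ for $h\ge1$.

\paragraph{Case $i\in D_B$.}
This includes the base case $h=0$. The coordinate receives a single symbol $a$, with distribution $P_i^{\cC_B^-}$. Take $x=\ln r(a)\le s$. By Lemma~\ref{lem:det}(a) and \eqref{eq:spacing}, the observation applies, and so $\Phi_{t'}\le\omega\,r(a)^{\beta_h}\Phi_t$. As $i$ is fair, \eqref{eq:lip} gives
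\[
 \E\Phi_{t'}\le G\big(P_i^{\cC_B^-}\big)\Phi_t\le(1+\xi)\Phi_t .
\]

\paragraph{Case $i\notin D_B$.}
Now $h\ge1$ and $w_{i,t}<\tau_h$. Let $Q=P_i^{\cC_B}$, and let $E$ be the event that $i\in A(\cC_B)$.

If $E$ fails, then $i$ is fair in both children of $B$. We apply the induction hypothesis to the right child and then to the left child, and obtain
\begin{equation}\label{eq:notE}
 \E[\Phi_{t'}\one_{E^c}]\le\Pr[E^c]\,(1+\xi)^{2^{h+1}-2}\,\Phi_t .
\end{equation}

If $E$ holds, then $i$ is frozen in both children. It receives two symbols $a_1,a_2$, each of which has distribution $Q$ given $\cC_B$. Take $x=\ln r(a_1)+\ln r(a_2)\le2s$. By \eqref{eq:spacing}, the observation applies again, and
\[
 \Phi_{t'}\le\omega\,\big(r(a_1)r(a_2)\big)^{\beta_h/2}\,\Phi_t\le\omega\,\frac{r(a_1)^{\beta_h}+r(a_2)^{\beta_h}}2\,\Phi_t .
\]
Thus $\E[\Phi_{t'}\one_E]\le\E[G(Q)\one_E]\,\Phi_t$.

On $E$ we have no control over $Q$ itself. However, its mean is close to $P_i$ by \eqref{eq:mart} and fairness, and $Q$ is close to $P_i$ outside $E$. By linearity and \eqref{eq:lip},
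\begin{align*}
 \E[G(Q)\one_E]&=G\big(P_i^{\cC_B^-}\big)-\E[G(Q)\one_{E^c}]\\
 &\le G(P_i)+\xi/2-\Pr[E^c]\big(G(P_i)-\xi/2\big)\;\le\;\Pr[E]+\xi .
\end{align*}
Combining this with \eqref{eq:notE}, we get
\[
 \E\Phi_{t'}\le\big((1+\xi)^{2^{h+1}-2}+\xi\big)\Phi_t\le(1+\xi)^{2^{h+1}-1}\Phi_t .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flag}
If $B$ has height $h\ge1$ and starts at time $t$, then
\[
 \Pr[\,i\text{ is fair in }B\text{ and }w_{i,t}\ge\tau_h\,]\le2L^2e^{-h\gamma}.
\]
\end{lemma}

\begin{proof}
We claim that every block $B$, with starting time $t$, satisfies
\[
 \E\big[\Phi_t\,\one\{i\text{ is fair in }B\}\big]\le(1+\xi)^{2t}L^2 .
\]
We use induction in the order in which the visits begin. For the first root, the claim holds because $w_{i,0}\le\tau_0$.

Suppose that $B$ is a left child. It has the same starting time as its parent. If $i$ is free in $B$, then $i$ is free and not frozen in the parent, so it is fair in the parent. The claim for $B$ therefore follows from the claim for its parent.

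Suppose that $B$ is a right child or a later root. Let $B'$ be its left sibling or the preceding root, respectively. Then $i$ is fair in $B$ exactly when it is fair in $B'$, and $B'$ ends at time $t<L$. The claim for $B$ follows from the claim for $B'$ and Lemma~\ref{lem:super}.

Finally, $(1+\xi)^{2L}\le2$, and $\Phi_t\ge e^{h\gamma}$ whenever $w_{i,t}\ge\tau_h$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The subcodes remain large}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
For a block $B$, define
\[
 c(B)=\E\ln\frac{|\cC_0|}{|\cC_B|},\qquad c^-(B)=\E\ln\frac{|\cC_0|}{|\cC_B^-|}.
\]
Let $B$ have height $h\ge1$ and start at time $t$. Given $\cF_B$, the expectation of $\ln(|\cC_B^-|/|\cC_B|)$ is the entropy of the restriction of $\vy_B$ to $D_B$. Coordinates that are not free in $B$ are constant on $\cC_B^-$. So this entropy is at most $\ln q$ times the number of free coordinates in $D_B$.

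A free coordinate $i\in D_B$ either lies in $A(\cC_B^-)$, or is fair and has $w_{i,t}\ge\tau_h$. Lemma~\ref{lem:stable} bounds the expected number of the first kind, and Lemma~\ref{lem:flag} bounds that of the second. Therefore
\[
 c(B)\le c^-(B)+(\ln q)\Big(\frac{c^-(B)}{2\eta^2\rho}+2L^2e^{-h\gamma}n\Big)
 \le\frac{e^\gamma}2\,c^-(B)+2L^2e^{-h\gamma}\,n\ln q .
\]
Here we used $\ln q/(2\eta^2\rho)=\frac{32}{66}e^\gamma$ and $e^\gamma\ge66$.

We have $c^-(B)=0$ for roots. Iterating the last inequality down the forest shows that every block $B$ of height $0$ satisfies
\[
 c^-(B)\le2L^2n\ln q\sum_{h\ge1}\Big(\frac{e^\gamma}2\Big)^{h-1}e^{-h\gamma}=4L^2e^{-\gamma}\,n\ln q=:c_0 .
\]

Suppose that $|\cC_0|>2L^2e^{2Lc_0}$. For $t\in[L]$, the word $\vx_t$ is drawn uniformly from $\cC_{\{t\}}^-$. By Markov's inequality,
\[
 \Pr\big[|\cC_{\{t\}}^-|<2L^2\big]\le\Pr\Big[\ln\frac{|\cC_0|}{|\cC_{\{t\}}^-|}>2Lc_0\Big]\le\frac1{2L}.
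\]
So $\vx_t$ repeats an earlier word with probability at most $\frac1{2L}+\frac{t-1}{2L^2}$. These probabilities sum to less than $\frac34$. Thus, with positive probability, $\vx_1,\dots,\vx_L$ are distinct. By Lemma~\ref{lem:det}(b) they show at most $\ell$ symbols in every coordinate, which contradicts the list-recoverability of $\cC$.

We conclude that
\[
 |\cC|\le q^{\rho n}|\cC_0|\le2L^2\,q^{(\rho+8L^3e^{-\gamma})n}\le2L^2q^{Rn}.\qedhere
\]
\end{proof}

\section{Consequences: proofs of Theorem~\ref{thm:cap} and the corollaries}
\label{sec:conseq}

We will use Theorem~\ref{thm:size} mostly in the following weaker form: if $\Lambda\ge1$, then
\begin{equation}\label{eq:weak}
 C_{(0,\ell,L)_q}\le80L^4(\ln q)\,e^{-2c_L\Lambda}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Since $0\le W\le1$, we have $\ln\E e^{-\sigma W}\le-\sigma p_*+\sigma^2/2$ for $\sigma\ge0$. The lower bound follows from Theorem~\ref{thm:ryz} with $\sigma=p_*-p$.

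For the upper bound we combine two estimates. The first is
\begin{equation}\label{eq:first}
 C_{(p,\ell,L)_q}\le C_{(0,\ell,L)_q}\le80L^6p_*^{2c_L}.
\end{equation}
If $\Lambda<1$, then $p_*\ge1/(eL)$ by \eqref{eq:gp}, and the right side exceeds $1$. If $\Lambda\ge1$, then $q<L^2$, since otherwise $X_1,\dots,X_L$ would be distinct with probability at least $\frac12$. So $\ln q\le L$, and \eqref{eq:first} follows from \eqref{eq:weak} and $e^{-\Lambda}\le Lp_*$.

The second estimate is
\begin{equation}\label{eq:second}
 C_{(p,\ell,L)_q}\le1-p/p_* ,
\end{equation}
which comes from the usual shortening argument. It is trivial for $p=0$. Otherwise, fix $b$ with $1-p/p_*<b<1$. Keep the codewords that have the most popular prefix of length $\lceil bn\rceil$, and delete that prefix. The result is $(\frac p{1-b},\ell,L)_q$-list-recoverable, so it has bounded size by Theorem~\ref{thm:ryz}. Hence the capacity is at most $b$.

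Taking the geometric mean of \eqref{eq:first} and \eqref{eq:second}, and using $c_L\le\frac12$, we get
\[
 C_{(p,\ell,L)_q}\le9L^3p_*^{c_L}(1-p/p_*)^{1/2}\le9L^3(p_*-p)^{c_L}.\qedhere
\]
\end{proof}

For the corollaries, let $u=\E[q-N]=q(1-1/q)^L$ and $k=q-\ell$. Then $g=\Pr[q-N<k]$. By Lemma~\ref{lem:occ} and the Chernoff bound,
\begin{equation}\label{eq:chernoff}
 \Lambda\ge\frac{(u-k)^2}{2u}\qquad\text{if }k\le u .
\end{equation}
We also note that $u=(1+o(1))\,qe^{-L/q}$ whenever $L=O(q\ln q)$.

\begin{proof}[Proof of Corollary~\ref{cor:coupon}]
Suppose that $\ell<L\le(1-\varepsilon)T_{q,\ell}$. Since $T_{q,\ell}\le(\ell+1)q/k$, we have $q/k\ge1/(1-\varepsilon)$. Since $T_{q,\ell}\le q(\ln(q/k)+1/k)$, we have $L=O(q\ln q)$ and
\[
 u\ge(1-o(1))\,e^{-1/k}\,k\,(q/k)^\varepsilon .
\]
In particular $u=\Omega(q^\varepsilon)$. If $k\le\sqrt q$, then $u/k=\Omega(q^{\varepsilon/2})$. If $k>\sqrt q$, then $u/k\ge(1-o(1))(1-\varepsilon)^{-\varepsilon}$. In both cases \eqref{eq:chernoff} gives $\Lambda=\Omega_\varepsilon(q^\varepsilon)$, and \eqref{eq:weak} gives the upper bound.

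For the lower bound, we may assume by monotonicity that $L=\lceil(1+\varepsilon)T_{q,\ell}\rceil=O(q\ln q)$. Markov's inequality, applied to the time needed to see $\ell+1$ symbols, gives $g\ge\varepsilon/(1+\varepsilon)$. Now apply \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Here $u/q\to e^{-b}$ and $k/q\to1-a<e^{-b}$. By \eqref{eq:chernoff} and Lemma~\ref{lem:occ}, $\Lambda=\Theta(q)$. Thus $L/\Lambda=O(1)$, and $\gamma=\Theta(q)$ in Theorem~\ref{thm:size}. The matching lower bound is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elias}]
Let $\ell=q-1$ and $L\ge q$. Then $g=\Pr[Y=0]$ and $\E Y=u$. By Lemma~\ref{lem:occ}, $u\le\Lambda\le8u$. So for $L=O(q\ln q)$ and $u\ge1$, inequalities \eqref{eq:lower} and \eqref{eq:weak} give
\[
 \frac{e^{-8u}}{L\ln q}\le C_{(0,q-1,L)_q}\le q^{O(1)}\exp\!\big(-\Omega(u/\ln\ln q)\big).
\]
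For $L=\lfloor\alpha q\ln q\rfloor$ we have $u\sim q^{1-\alpha}$, which proves the first statement.

For $L=\lceil q(\ln q-\ln\ln q+3)\rceil$ we have $u\sim e^{-3}\ln q$, and the capacity is at least $q^{-2}$ for large $q$. For $L=\lfloor q(\ln q-\ln\ln q-2\ln\ln\ln q)\rfloor$ we have $u\sim(\ln q)(\ln\ln q)^2$, and the capacity is $q^{-\omega(1)}$. The second statement follows by monotonicity in $L$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that, for all parameters, the capacity of list-recovery lies between two powers of the distance to the zero-rate threshold, up to polynomial factors. This locates the list size at which zero-error list-recovery becomes possible at a non-negligible rate.

Our bound falls short of the natural conjecture that $C_{(0,\ell,L)_q}\le\mathrm{poly}(L)\cdot p_*$, which holds for $L=\ell+1$ by~\cite{FK}. The exponent suffers two main losses. One is the factor $\log\log(L/\Lambda)$, which comes from the depth of the forest. The other is a constant factor. It arises already at height one, where two codewords share a subcode, so removing it seems to require a different way of sampling.

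\appendix

\section{Balls in bins: proof of Lemma~\ref{lem:occ}}
\label{app:occ}

\paragraph{The Bernoulli representation}
Let $U_j$ be the number of symbols missed by $j$ uniform samples, and let $G_j(x)=\E x^{U_j}$. Then $G_0(x)=x^q$ and $G_{j+1}=G_j+(1-x)G_j'/q$. The polynomials $H_j(y)=y^qG_j(1+1/y)$ therefore satisfy $H_0=(1+y)^q$ and $H_{j+1}=yH_j'/q$. By Rolle's theorem they have only real roots. Since $G_L(1)=1$, every root of $G_L$ has the form $1+1/y$ for a root $y$ of $H_L$, and so is real.

A real-rooted probability generating polynomial is a product of generating polynomials of Bernoulli variables. This proves the claim for $q-N=U_L$. The generating polynomial of $Y$ is $G_L$ divided by a power of $x$, so the claim holds for $Y$ too.

\paragraph{The probability that $Y=0$}
Put $\Lambda_0=-\ln\Pr[Y=0]$. As $Y=0$ implies $N>\ell$, we have $\Lambda\le\Lambda_0$.

Suppose that $L\le q$. Then
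\[
 \Lambda_0=-\sum_{j<L}\ln\Big(1-\frac jq\Big)\le-q\int_0^{L/q}\ln(1-x)\,dx=q\sum_{j\ge2}\frac{(L/q)^j}{j(j-1)}\le\frac{L^2}q\le L .
\]
Moreover, $Y$ counts the samples that repeat an earlier one, so
\[
 \E Y=\sum_{j=0}^{L-1}\big(1-(1-1/q)^j\big)\ge\sum_{j=0}^{L-1}\frac j{2q}\ge\frac{L^2}{8q}\ge\frac{\Lambda_0}8 .
\]

Suppose that $L\ge q$, so that $\E Y=q(1-1/q)^L$. Condition on the event that the symbols $1,\dots,j-1$ all appear, and on the positions of their first appearances. The other $L-j+1$ samples are then independent, and each is uniform on a subset of $[q]$ that contains $j$. So $j$ is missed with conditional probability at most $(1-1/q)^{L-j+1}$.

Put $b=(1-1/q)^{L-q}\le1$. By convexity, $-\ln(1-bx)\le-b\ln(1-x)$ for $0\le x<1$. Hence
\[
 \Lambda_0\le-\sum_{j=1}^q\ln\big(1-b(1-1/q)^j\big)\le-b\sum_{j\ge1}\ln\big(1-e^{-j/q}\big)\le-bq\int_0^\infty\ln(1-e^{-x})\,dx=\frac{\pi^2}6\,bq .
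\]
This is at most $2L$. It is also at most $8\,\E Y$, because $(1-1/q)^{-q}\le4$. \qed

\end{document}
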